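\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\BRE}{\textsf{BRE}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Second-Order Minimax Risk Expansion\\ for Randomized Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sudijono, Dobriban and Tchetgen Tchetgen showed that the minimax risk for estimating the sample average treatment effect from $n$ units with binary outcomes, over all designs and estimators, is $n^{-1}-K_An^{-4/3}+o(n^{-4/3})$, where $K_A$ is an Airy constant. We give a short, elementary proof. For a suitable one-parameter family of random populations, the risk of any procedure is bounded below by a differential expression in its bias. The lower bound then follows from the fact that a bounded curve must cross one running from $-\infty$ to $+\infty$. The argument has no limiting step, and it shows that for every $n\ge1$ the remainder in the expansion lies between $0$ and $5n^{-3/2}$.
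\end{abstract}

\section{Introduction}

An experimenter chooses both how to assign treatment and how to analyze the results. The smallest worst-case error attainable through these two choices is a benchmark for every method. Sudijono, Dobriban and Tchetgen Tchetgen \cite{SDT} determined this benchmark to second order for the sample average treatment effect, and found a correction of order $n^{-4/3}$ governed by the Airy function.

Their proof first reduces the problem to a binomial model. For the lower bound it then discretizes an Airy density into a prior, proves a discrete van Trees inequality, and expands the resulting information terms by Riemann sums and tail estimates. This paper gives a proof that needs none of these steps.

\subsection{Main Results}

Unit $i\in\{1,\dots,n\}$ has fixed potential outcomes $Y_i(1),Y_i(0)\in\{0,1\}$, and $\cP$ denotes the whole configuration. The target is $\tau=n^{-1}\sum_i(Y_i(1)-Y_i(0))$. A \emph{design} $\sA$ is a law for the assignment $A\in\{0,1\}^n$. The observed outcomes are $Y_i=Y_i(A_i)$, and an \emph{estimator} is any real function $\hat\tau(A,Y)$. The pair $(\sA,\hat\tau)$ is a \emph{procedure}. Its risk at $\cP$ is $R_n(\sA,\hat\tau)=\E(\hat\tau-\tau)^2$, and
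\[
\mathfrak R_n^*:=\inf_{\sA,\hat\tau}\ \sup_{\cP\in\{0,1\}^{2n}}R_n(\sA,\hat\tau).
\]
We write $\BRE$ for the design that assigns treatment by independent fair coins.

\begin{theorem}[Second-order expansion]\label{thm:main}
Let $a_1'$ be the largest negative zero of $\Ai'$, and let $K_A=-4^{1/3}a_1'\approx1.617$. For every $n\ge1$,
\[
\frac1n-\frac{K_A}{n^{4/3}}\ \le\ \mathfrak R_n^*\ \le\ \frac1n-\frac{K_A}{n^{4/3}}+\frac{5}{n^{3/2}}.
\]
In particular, $\mathfrak R_n^*=n^{-1}-K_An^{-4/3}+o(n^{-4/3})$.
\end{theorem}

The last sentence is the main theorem of \cite{SDT}. Section~\ref{sec:decomp} sets up notation, Section~\ref{sec:bounds} states the two bounds, and Appendix~\ref{app:proofs} proves them. Beyond calculus, we use only three textbook facts \cite[Chapter 9]{DLMF}:
\begin{itemize}
\item $\Ai''(z)=z\Ai(z)$;
\item $\Ai>0$ on $[a_1',\infty)$;
\item $\Ai$ and $\Ai'$ decay at least exponentially at $+\infty$.
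\end{itemize}

\subsection{Related Work}

The closest work is \cite{SDT}, which contains the only earlier proof of the expansion that we know. The constant $K_A$, the shrinkage profile $h$ below and its Riccati equation all come from that paper. Our upper bound also follows its plan of applying a Stein-type identity to an Airy shrinkage rule, and the proof there already gives an $O(n^{-3/2})$ remainder on that side. We shorten it by rescaling the rule, so that a monotonicity property of $h'$ can replace the asymptotic estimates of $h$ and $h'$. The main new ingredient is the lower bound.

Hull \cite{Hull} independently obtained the exact reduction to a binomial model. The transformed outcomes of Section~\ref{sec:decomp} appear in both \cite{Hull} and \cite{SDT}, as does the device of choosing by a fair coin between the two types of unit with no treatment effect.

Bounding a minimax risk through a differential inequality for the bias goes back to Hodges and Lehmann \cite{HL}, and was developed by Brown and Gajek \cite{BG} and Brown and Low \cite{BL}. The link between second-order minimax risk and ground states is due to Levit \cite{Levit} and Bickel \cite{Bickel}. Our crossing argument is the usual comparison principle for first-order differential equations. What we add is a family of priors for which the differential inequality holds for every design and matches the Airy equation at every finite $n$.

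\section{A Signal-Plus-Noise Decomposition}\label{sec:decomp}

Define
\[
\Delta_i=Y_i(1)-Y_i(0),\qquad v_i=Y_i(1)+Y_i(0)-1,\qquad \xi_i=(2A_i-1)v_i .
\]
Checking the cases $A_i=1$ and $A_i=0$ shows that the observable quantity $S_i:=(2A_i-1)(2Y_i-1)$ equals $\Delta_i+\xi_i$. Summing over units gives
\[
X:=\sum_iS_i=\theta+U,\qquad\text{where}\quad \theta:=n\tau,\quad U:=\sum_i\xi_i .
\]
Since $(A,S)$ determines $(A,Y)$, every estimator can be written as $\hat\tau=(X-G)/n$ for some function $G=G(A,S)$. Then $n(\hat\tau-\tau)=U-G$, so
\begin{equation}\label{eq:risk}
n^2\,\E(\hat\tau-\tau)^2=\E U^2-2\,\E[UG]+\E G^2 .
\end{equation}
Both bounds come from recognizing the cross term $\E[UG]$ as a derivative. For the upper bound the derivative is in the data, and for the lower bound it is in the parameter of a prior.

\section{Bounds on the Minimax Risk}\label{sec:bounds}

Let $\phi(x)=\Ai(a_1'+4^{-1/3}|x|)$, which is positive, and let $h=-2\phi'/\phi$.

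\begin{proposition}[The shrinkage profile]\label{prop:h}
The function $h$ is odd and continuously differentiable, and
\begin{equation}\label{eq:riccati}
h(x)^2-2h'(x)=|x|-K_A\qquad(x\in\R).
\end{equation}
Moreover, $0<h'\le K_A/2$, the derivative $h'$ is $\frac12$-Lipschitz, and $h(x)\to\pm\infty$ as $x\to\pm\infty$.
\end{proposition}

\begin{theorem}[Upper bound]\label{thm:upper}
Let $\lambda>0$ solve $\lambda^3+K_A\lambda^2=n$, and set $g(x)=\lambda h(\lambda x/n)$. For every $\cP\in[0,1]^{2n}$, the estimator $\hat\tau=(X-g(X))/n$ satisfies
\[
n^2R_n(\BRE,\hat\tau)\le n-K_An^{2/3}+5\sqrt n .
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Every procedure satisfies
\[
\sup_{\cP\in\{0,1\}^{2n}}n^2R_n(\sA,\hat\tau)\ge n-K_An^{2/3}.
\]
\end{theorem}

Theorem~\ref{thm:main} follows on dividing by $n^2$.

The idea of the lower bound is to let each unit have zero effect with probability $e^{-|u|}$, and effect $\sgn u$ otherwise. In this parametrization, the conditional mean of the noise $U$ given the data is exactly the score for $u$. So if $b(u)$ is the mean of $G$, the cross term in \eqref{eq:risk} is $b'(u)$, and $n^2$ times the average risk is at least $n-n|u|+b(u)^2-2b'(u)$. This has the form of \eqref{eq:riccati}, and it remains only to compare $b$ with a rescaling of $h$.

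\begin{remark}[Other parameter spaces]
Theorem~\ref{thm:upper} allows outcomes in $[0,1]$, while Theorem~\ref{thm:lower} uses only binary ones. Hence Theorem~\ref{thm:main} also holds for outcomes in $[0,1]$. It holds as well for the reduced binomial model of \cite{SDT}. Indeed, for binary outcomes that model is the experiment of observing $X$ under $\BRE$, and the estimator in Theorem~\ref{thm:upper} depends only on $X$.
\end{remark}

\section{Discussion}

The proof shows that $n^{-1}-K_An^{-4/3}$ is a lower bound at every sample size. The Airy function enters the lower bound only when the variance $ne^{-|u|}$ is replaced by the smaller quantity $n(1-|u|)$. We do not claim that the order $n^{-3/2}$ of the remainder is sharp. The exact reduction, admissibility and survey results of \cite{SDT} are separate statements, which we neither use nor reprove.

\begin{thebibliography}{9}

\bibitem{Bickel} P. J. Bickel. Minimax estimation of the mean of a normal distribution when the parameter space is restricted. \emph{Ann. Statist.} 9 (1981), 1301--1309.

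\bibitem{BG} L. D. Brown and L. Gajek. Information inequalities for the Bayes risk. \emph{Ann. Statist.} 18 (1990), 1578--1594.

\bibitem{BL} L. D. Brown and M. G. Low. Information inequality bounds on the minimax risk (with an application to nonparametric regression). \emph{Ann. Statist.} 19 (1991), 329--337.

\bibitem{HL} J. L. Hodges, Jr. and E. L. Lehmann. Some applications of the Cram\'er--Rao inequality. \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.} (1951), 13--22.

\bibitem{Hull} P. Hull. Optimal experimental design and estimation when potential outcomes are bounded. arXiv:2608.09812, 2026.

\bibitem{Levit} B. Ya. Levit. On asymptotic minimax estimates of the second order. \emph{Theory Probab. Appl.} 25 (1981), 552--568.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 9: Airy and Related Functions.

\bibitem{SDT} T. Sudijono, E. Dobriban and E. Tchetgen Tchetgen. Sharp minimax theory for randomized experiments. arXiv:2608.13822, 2026.

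\end{thebibliography}

\appendix

\section{Proofs for Section \ref{sec:bounds}}\label{app:proofs}

\begin{proof}[Proof of Proposition \ref{prop:h}]
Because $\Ai'(a_1')=0$, the even function $\phi$ is $C^2$, and the Airy equation reads $4\phi''=(|x|-K_A)\phi$. So $h$ is odd and $C^1$, and $h^2-2h'=4\phi''/\phi$ gives \eqref{eq:riccati}. In particular $h(0)=0$ and $h'(0)=K_A/2$.

For $x>0$, differentiating \eqref{eq:riccati} gives $h''=hh'-\frac12$. Since $(\phi^2)'=-h\phi^2$, this says $(\phi^2h')'=-\phi^2/2$. Also $\phi^2h'=2\phi'^2-\frac12(x-K_A)\phi^2\to0$ as $x\to\infty$. Integrating gives a form of the classical formula for $\int\Ai^2$:
\[
2h'(x)=\int_0^\infty\frac{\phi(x+y)^2}{\phi(x)^2}\,dy=\int_0^\infty\exp\Big(-\int_0^yh(x+t)\,dt\Big)\,dy\qquad(x\ge0).
\]
Thus $h'>0$, so $h$ increases, so the right side decreases in $x$. On $(0,\infty)$ we therefore have
\[
0<h'\le h'(0)=K_A/2,\qquad -\tfrac12\le hh'-\tfrac12=h''\le0 .
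\]
As $h'$ is even and continuous, the bounds on $h'$ and the Lipschitz property hold on all of $\R$. Finally, $h$ is odd and increasing with $h(x)^2\ge|x|-K_A$, which gives the limits.
\end{proof}

\subsection{Proof of the Upper Bound}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $c:=\lambda^3/n=1-K_A\lambda^2/n\in(0,1)$. Under $\BRE$ the $\xi_i$ are independent and symmetric, with $\xi_i^2=v_i^2\le1$. Let $r:=\E U^2=\sum_iv_i^2$. Since $|v_i|+|\Delta_i|=\max_{a}|2Y_i(a)-1|\le1$,
\begin{equation}\label{eq:budget}
r+|\theta|\le n,\qquad\text{and so}\qquad r+\E|X|\le r+|\theta|+\sqrt r\le n+\sqrt n .
\end{equation}

Flipping $A_i$ preserves the design and sends $(\xi_i,X)$ to $(-\xi_i,X-2\xi_i)$. By Proposition~\ref{prop:h}, $g'$ is Lipschitz with constant $c/(2n)$. Taylor's theorem then gives
\[
2\,\E[\xi_ig(X)]=\E\big[\xi_i\{g(X)-g(X-2\xi_i)\}\big]\ge2v_i^2\,\E g'(X)-c/n .
\]
Summing over $i$ and substituting in \eqref{eq:risk},
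\[
n^2R_n(\BRE,\hat\tau)\le r+c+\E\big[g(X)^2-2rg'(X)\big].
\]
Write $z=\lambda x/n$. By \eqref{eq:riccati} and $2h'\le K_A$,
\[
g(x)^2-2rg'(x)=\lambda^2\Big\{|z|-K_A+2\Big(1-\frac rn\Big)h'(z)\Big\}\le\lambda^2\Big\{|z|-\frac{K_Ar}{n}\Big\}=c|x|-(1-c)r .
\]
Combining the last two displays with \eqref{eq:budget},
\[
n^2R_n(\BRE,\hat\tau)\le c\,(r+\E|X|+1)\le cn+\sqrt n+1 .
\]
It remains to bound $cn=n-K_A\lambda^2$. From $\lambda^2\le n^{2/3}$ we get $c\ge1-K_An^{-1/3}$, and hence $\lambda^2=(cn)^{2/3}\ge cn^{2/3}\ge n^{2/3}-K_An^{1/3}$. So $cn\le n-K_An^{2/3}+K_A^2n^{1/3}$. Since $K_A^2<3$, we have $K_A^2n^{1/3}+\sqrt n+1\le5\sqrt n$, which finishes the proof.
\end{proof}

\subsection{Proof of the Lower Bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix a procedure, write $\hat\tau=(X-G)/n$, and let $M=\sup_{\cP}n^2R_n(\sA,\hat\tau)$. For $u\in\R$, draw the pairs $(Y_i(1),Y_i(0))$ independently of one another and of $A$, as follows. A pair is $(0,0)$ or $(1,1)$ with probability $\frac12e^{-|u|}$ each. Otherwise it is $(1,0)$ if $u>0$, and $(0,1)$ if $u<0$. Write $\Prob_u$ and $\E_u$ for the joint law of the population and the assignment. An average of risks is at most their maximum, so $M\ge n^2\,\E_u(\hat\tau-\tau)^2$ for every $u$.

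\medskip
\noindent\textit{The cross term is a derivative.} Given any value of $A$, the pairs $(S_i,\xi_i)$ are i.i.d., with
\[
(S_i,\xi_i)=\begin{cases}(1,1)\text{ or }(-1,-1)&\text{with probability }\frac12e^{-|u|}\text{ each},\\ (\sgn u,\,0)&\text{with probability }1-e^{-|u|}.\end{cases}
\]
Hence $\E_uU^2=ne^{-|u|}$. Also, for $s=\pm1$,
\[
p_u(s):=\Prob_u(S_i=s)=\frac12+\frac s2\int_0^ue^{-|t|}\,dt,\qquad
\partial_up_u(s)=\frac s2\,e^{-|u|}=\E_u\big[\xi_i\mathbf 1\{S_i=s\}\big].
\]
Define
\[
b(u):=\E_uG=\sum_{a\in\{0,1\}^n}\ \sum_{s\in\{\pm1\}^n}G(a,s)\,\Prob(A=a)\prod_{i=1}^np_u(s_i).
\]
The sum is finite, so $b$ is bounded and $C^1$. The product rule gives $b'(u)=\sum_i\E_u[\xi_iG]=\E_u[UG]$. Now apply \eqref{eq:risk} under $\E_u$, and use $\E_uG^2\ge b(u)^2$ and $e^{-|u|}\ge1-|u|$:
\begin{equation}\label{eq:diffineq}
M\ge n^2\,\E_u(\hat\tau-\tau)^2\ge n-n|u|+b(u)^2-2b'(u)\qquad\text{for all }u\in\R .
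\end{equation}

\medskip
\noindent\textit{Crossing.} Let $\beta(u)=n^{1/3}h(n^{1/3}u)$. By \eqref{eq:riccati},
\begin{equation}\label{eq:beta}
\beta(u)^2-2\beta'(u)=n|u|-K_An^{2/3}.
\end{equation}
Since $b$ is bounded, $\beta-b\to\pm\infty$ as $u\to\pm\infty$. So $\beta-b$ has a smallest zero $u_0$, and it is negative to the left of $u_0$. Therefore $b(u_0)=\beta(u_0)$ and $b'(u_0)\le\beta'(u_0)$. Evaluating \eqref{eq:diffineq} and \eqref{eq:beta} at $u_0$ gives
\[
M\ge n-n|u_0|+\beta(u_0)^2-2\beta'(u_0)=n-K_An^{2/3}.\qedhere
\]
\end{proof}

\begin{remark}[Asymptotically least favorable priors]
One can also average \eqref{eq:diffineq} over $u$ with density $w(u)\propto\phi(n^{1/3}u)^2$, which satisfies $w'=-\beta w$. By \eqref{eq:beta} and an integration by parts, the right side of \eqref{eq:diffineq} averages to $n-K_An^{2/3}+\int(b-\beta)^2w$. So under this mixture prior, every procedure has average risk at least $n^{-1}-K_An^{-4/3}$.
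\end{remark}

\end{document}
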